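\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Gaps in divergent products]{Divergent products of three projections with the shortest possible gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\geq 3$ be a nondecreasing integer sequence. Consider products of three orthogonal projections in which each of the three occurs among the $g(n)$ factors starting with the $n$-th one. We show that all such products converge strongly if and only if $\sum 1/(n\sqrt{g(n)})=\infty$. If the sum is finite, then one such product diverges at every point that is not annihilated by its first factor, and two such products suffice for divergence at every nonzero point.
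\end{abstract}

\maketitle

\section*{Introduction}

Let $X_1,\dots,X_K$ be closed subspaces of a Hilbert space $H$; the same letters stand for the orthogonal projections onto them. We call a sequence $k=(k_n)_{n\geq1}$ in $\{1,\dots,K\}$ an \emph{order}. The \emph{orbit} of $z_0\in H$ is given by
$$
z_n=X_{k_n}z_{n-1}.
$$
Orbits always converge weakly, by Amemiya and Ando \cite{AA}. Norm convergence was proved by von Neumann \cite{N} for $K=2$, by Halperin \cite{Ha} for periodic orders, and by Sakai \cite{S} for orders in which each index returns after a bounded time. Sakai asked how far this assumption can be relaxed; see \cite{EM} for a recent account. Melo, da Cruz Neto and de Brito \cite{MCB} treated quasi-normal orders. In Thimm's reformulation \cite{T}, these contain disjoint blocks of a fixed length, each with all the indices, at places $r_j$ such that $\sum 1/r_j=\infty$. A condition of this kind reaches return times of about $\log n$.

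In general orbits may diverge. Paszkiewicz \cite{P} found an example with five subspaces, and Kopeck\'a and M\"uller \cite{KM} one with three; see also \cite{P3}, and \cite{K} for the geometry of such examples. Kopeck\'a and Paszkiewicz \cite[Theorem~3.5]{KP} obtained three subspaces for which every nonzero point has a divergent orbit. There the order depends on the point and is not constructed. To manage with two orders they use five subspaces \cite[Theorem~3.3]{KP}. No useful bound on the return times comes with these examples.

We remove the dependence on the point, and we determine exactly how short the return times can be. Let $g:\NN\to\{K,K+1,\dots\}$ be nondecreasing. An order has \emph{gaps at most $g$} if
$$
\{k_n,k_{n+1},\dots,k_{n+g(n)-1}\}=\{1,\dots,K\}\quad\text{for all }n.
$$
Theorem~\ref{main} says that for three subspaces everything is decided by the series
\begin{equation}\label{series}
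\sum_{n=1}^\infty\frac1{n\sqrt{g(n)}}.
\end{equation}
If it is infinite, then all orbits of all orders with gaps at most $g$ converge in norm. If it is finite, then there is {\em one} order with gaps at most $g$ such that, for three suitable subspaces of any infinite dimensional Hilbert space, the orbit of {\em every} $z_0$ with $X_{k_1}z_0\neq0$ diverges. A second order takes care of the remaining nonzero points. Thus gaps $O(\log^2n)$ force convergence, while gaps $O(\log^{2+\eps}n)$ allow divergence everywhere.

Two orders are necessary. Indeed, either the first projection of an order annihilates a nonzero point, or it is the identity and von Neumann's theorem applies. The series (\ref{series}) is also the right one for four subspaces. For $K\geq5$ we prove convergence if $\sum1/(ng(n))=\infty$, but we do not determine the threshold.

The paper has four sections. Section~\ref{approx} compares orbits with approximate orbits, and Section~\ref{short} proves convergence. In Section~\ref{long} we construct an approximate orbit with short gaps. From \cite{P,KM,KP} we borrow the route along quarter circles joining consecutive orthonormal vectors, the separation of the even and the odd circles, and the use of long alternations between two almost parallel subspaces. The way of moving along the route is different. In Section~\ref{all} we pass from one approximate orbit to all starting points.

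\bigskip

{\bf Notation.} Hilbert spaces are real; the complex case follows by complexification. The closed linear span is denoted by $\vee$. Convergence means convergence in norm, unless stated otherwise. The value of the constant $C$ may change from line to line. We often use that $z_{j-1}-z_j\perp X_{k_j}$, and consequently $\sum_j\|z_j-z_{j-1}\|^2\leq\|z_0\|^2$.

\section{Approximate orbits}\label{approx}

Fix subspaces and an order. For a sequence $w=(w_j)_{j\geq0}$ in $H$ put
$$
\err(w)=\sum_{j\geq1}\|X_{k_j}(w_j-w_{j-1})\|+\Bigl(\sum_{j\geq1}\dist(w_{j-1},X_{k_j})^2\Bigr)^{1/2}.
$$
If this is small, then $w$ moves almost perpendicularly to the current subspace and stays close to it. It is important that the distances enter only through their squares.

\begin{lemma}\label{pair}
For every orbit $(z_n)$, every sequence $w$ and all $n$,
$$
|\langle z_n,w_n\rangle-\langle z_0,w_0\rangle|\leq\err(w)\,\|z_0\|.
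$$
\end{lemma}
\begin{proof}
We have
$$
\langle z_j,w_j\rangle-\langle z_{j-1},w_{j-1}\rangle=\langle z_j,w_j-w_{j-1}\rangle+\langle z_j-z_{j-1},w_{j-1}\rangle .
$$
The two terms are at most $\|z_0\|\,\|X_{k_j}(w_j-w_{j-1})\|$ and $\|z_j-z_{j-1}\|\dist(w_{j-1},X_{k_j})$ in absolute value. Sum over $j$ and use the Cauchy--Schwarz inequality.
\end{proof}

A \emph{system} consists of a separable Hilbert space $H$, three closed subspaces $X_1,X_2,X_3$, and a dense linear subspace $D$. A sequence $w$ in a system is \emph{tame} if it is bounded and $\sum_j|\langle b,w_j\rangle|<\infty$ for every $b\in D$. Tame sequences are weakly null. Hence, if $w$ is tame and the orbit of $z_0$ converges, then
\begin{equation}\label{test}
|\langle z_0,w_0\rangle|\leq\err(w)\,\|z_0\|.
\end{equation}

\section{Short gaps force convergence}\label{short}

As in the work on quasi-normal orders, we look for times at which the orbit is very close to all the subspaces. For at most four subspaces, the distance at such a time does not grow with the length of the gap.

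\begin{theorem}\label{conv}
Suppose an order has gaps at most $g$. If $K\in\{3,4\}$ and the series (\ref{series}) is infinite, or if $K$ is arbitrary and $\sum1/(ng(n))=\infty$, then every orbit converges.
\end{theorem}
\begin{proof}
Put $\Delta_j=\|z_j-z_{j-1}\|$, $E_i=\sum_{2^i<j\leq2^{i+1}}\Delta_j^2$ and $g_i=g(2^{i+1})$. Let $\gamma_i=\sqrt{g_i}$ in the first case and $\gamma_i=g_i$ in the second. Then $\sum1/\gamma_i=\infty$, and this remains true if we keep only those $i$ for which $g_i\leq2^i$.

For such an $i$, the interval $(2^i,2^{i+1}]$ contains at least $2^i/(2g_i)$ disjoint windows of $g_i$ consecutive integers. All the indices occur in each window. On one of the windows the sum $\sigma^2$ of the $\Delta_j^2$ is at most $2g_iE_i2^{-i}$. We claim that this window contains an $n_i$ with
\begin{equation}\label{near}
\max_c\dist(z_{n_i},X_c)\leq2\gamma_i\sigma/\sqrt{g_i}\leq3\gamma_i\sqrt{E_i}\,2^{-i/2}.
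\end{equation}
In the second case any $n_i$ will do, by the Cauchy--Schwarz inequality. In the first case take a minimal subwindow $[p,q]$ containing all the indices. At most two indices occur strictly between $p$ and $q$. Now if $z'$ arises from $z\in X$ by $s$ projections alternately onto $Y$ and $X$, and $A=XYX$, then
$$
\langle z',z\rangle=\langle A^{\lceil s/2\rceil}z,z\rangle\geq\langle A^sz,z\rangle=\|z'\|^2 .
$$
This gives the known inequality $\|z-z'\|^2\leq\|z\|^2-\|z'\|^2$ of \cite{KR}. Therefore $z_p,\dots,z_q$ all lie within $2\sigma$ of $z_{p+1}$, and we take $n_i=p+1$.

By (\ref{near}), for $1\leq m\leq n_i$,
$$
|\langle z_{n_i},z_m-z_{n_i}\rangle|\leq\sum_{j=2}^{n_i}\Delta_j\dist(z_{n_i},X_{k_j})\leq3\gamma_iF_i,
$$
where $F_i=\sum_{l=0}^i2^{(l-i)/2}\sqrt{E_lE_i}$. Since $\sum E_i<\infty$, also $\sum F_i<\infty$. Hence $\gamma_iF_i\to0$ along a subsequence. Along it, for every fixed $m\geq1$,
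$$
\|z_m-z_{n_i}\|^2=\|z_m\|^2-\|z_{n_i}\|^2-2\langle z_{n_i},z_m-z_{n_i}\rangle\longrightarrow\|z_m\|^2-\lim_n\|z_n\|^2 .
$$
The limit tends to zero as $m\to\infty$, so the orbit is a Cauchy sequence.
\end{proof}

\section{Longer gaps allow divergence}\label{long}

Throughout this section we fix numbers $a_i$, $i\geq1$, with
\begin{equation}\label{ai}
\sum a_i<\infty,\qquad a_i\geq i^{-2},\qquad 1/4\leq a_{i+1}/a_i\leq4 .
\end{equation}
Constants may depend on this sequence. Our aim is to pass from $e_i$ to $e_{i+1}$, where $(e_i)$ is orthonormal, with loss $O(a_i)$ and with gaps $O(a_i^{-2})$.

We first work in continuous time, with many linear constraints which are switched on and off. Let $I_i=[i,i+1)$. A \emph{scheme} consists of the following data.
\begin{itemize}
\item A Hilbert space $H=\bigvee_ie_i\oplus\bigoplus_iA_i$, with finite dimensional spaces $A_i$.
\item A right-continuous curve $w:[1,\infty)\to H$ which maps $I_i$ into $(e_i\vee e_{i+1})\oplus A_{i-1}\oplus A_i\oplus A_{i+1}$. Here $A_0=\{0\}$.
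\item For each $i$, finitely many \emph{constraints} $\nu=(d_\nu,T_\nu,u_\nu)$ of \emph{level} $i$. Here $d_\nu\in(e_i\vee e_{i+1})\oplus A_i$, the \emph{active set} $T_\nu\subset[1,\infty)$ is a locally finite union of intervals $[s,t)$, and the \emph{force} $u_\nu$ is a real function vanishing outside $T_\nu\cap I_i$.
\end{itemize}
If $\nu$ has level $i$, then $\langle d_\nu,w(t)\rangle=0$ outside $[i-1,i+2)$. We define
$$
\cost(\nu)=\int_{T_\nu}\bigl(u_\nu^2+\langle d_\nu,w\rangle^2\bigr)\,dt+a_i^2\int_1^\infty\langle d_\nu,w\rangle^2\,dt .
$$
The last term accounts for the fact that even an inactive constraint will have to be visited once in about $a_i^{-2}$ steps. The forces should drive the curve. Their failure to do so is measured by the \emph{defect} $\delta_i$, the variation on $[i,i+1]$ of
$$
r(t)=w(t)+\int_1^t\sum_\nu u_\nu(s)d_\nu\,ds .
$$

We also need a rough measure of complexity. Let $M=(M_i)$ be nondecreasing, with $M_i\geq i+1$ and $M_{i+1}\leq M_i^2$. A scheme is \emph{$M$-bounded} if for every $i$ the following quantities are at most $M_i$: the number of constraints of level $i$; for each of them, $\|d_\nu\|$ and the supremum and variation of $u_\nu$; the supremum of $\|w\|$ and the variation of $w$ on $[i,i+1]$; and the number of endpoints in $[i,i+1]$ of any one active set.

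In the first scheme the position on the quarter circle is encoded by its binary digits, as in a digital-to-analog converter. Each digit is responsible for two constraints, and the later digits are very cheap.

\begin{lemma}\label{digits}
There is a scheme, bounded by $M_i=(i+1)^C$, such that $\|w(t)\|\to1$ and $\sum\delta_i<\infty$. It has $O(\log(i+1))$, and at least three, constraints of level $i$. Their active sets lie in $I_i$, and they can be numbered so that the $l$-th one has cost $O(2^{-l/2}a_i)$.
\end{lemma}
\begin{proof}
Fix $i$ and put $a=a_i$, $e=e_i+e_{i+1}$, $L=\lceil4\log_2(i+1)\rceil$ and $\alpha=4^{-L}$. Let $\xi_1,\dots,\xi_L$ be an orthonormal basis of $A_i$. For $t=i+\tau\in I_i$ let $b_l(t)$ be the binary digits of $\tau$, let $\tau_L=\sum_{l\leq L}2^{-l}b_l$, and put
$$
h(t)=\frac{(1-\tau)e_i+\tau e_{i+1}}{((1-\tau)^2+\tau^2)^{1/2}},\qquad\mu(t)=((1-\tau)^2+\tau^2)^{-3/2}.
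$$
Then $h'=-\mu(\tau e-e_{i+1})$ and $\langle h,e_{i+1}\rangle=\tau\langle h,e\rangle$. On $I_i$ define
$$
w=h+\alpha\langle h,e\rangle\sum_{l\leq L}b_l\xi_l .
$$
The first constraint is active on $I_i$, where it is given by
$$
d_0=a^{-1/2}\Bigl(e_{i+1}-\alpha^{-1}\sum_{l\leq L}2^{-l}\xi_l\Bigr),\qquad u_0=-a^{1/2}\mu .
$$
For $1\leq l\leq L$ and $b\in\{0,1\}$ there is a constraint active on $\{t\in I_i:b_l(t)=b\}$, where it is given by
$$
d_{l,b}=(2^la)^{-1/2}(\alpha^{-1}\xi_l-be),\qquad u_{l,b}=-(2^{-l}a)^{1/2}\mu .
$$
On $I_i$ we get $\sum u_\nu d_\nu=\mu(\tau_Le-e_{i+1})$, which differs from $-h'$ by $O(2^{-L})$. The variation of $w-h$ on $[i,i+1]$ is $O(\alpha2^L)$. So $\delta_i=O(2^{-L})=O(i^{-4})$. Moreover, on $I_i$,
$$
\langle d_0,w\rangle=a^{-1/2}(\tau-\tau_L)\langle h,e\rangle,\qquad\langle d_{l,b},w\rangle=(2^la)^{-1/2}(b_l-b)\langle h,e\rangle .
$$
On $I_{i\pm1}$ these two functions are $O(a^{-1/2})$ and $O((2^la)^{-1/2})$. Hence the first constraint costs $O(a+a^{-1}4^{-L})=O(a)$, and the constraint $(l,b)$ costs $O(2^{-l}a)$. All the quantities in the definition of boundedness are polynomial in $i$.
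\end{proof}

We have to reduce the number of different active sets to three. Each of the next three lemmas replaces some constraints of an $M$-bounded scheme, keeps the others, and corrects the curve. The following properties are part of their statements.
\begin{itemize}
\item The new scheme is $M^C$-bounded, with $C$ independent of the scheme.
\item The curve moves by $O(i^{-3})$ on $I_i$, and $\delta_i$ grows by $O(i^{-3})$.
\item The costs of the kept constraints do not increase. This and the other cost estimates hold up to errors whose sum over level $i$ is $O(i^{-3})$.
\item If no constraint of a level in $[i-2,i+2]$ is replaced, then $w$ on $[i,i+1]$, the defect $\delta_i$ and the costs on level $i$ do not change at all.
\end{itemize}
An auxiliary set is called \emph{admissible} if it is a union of intervals $[s,t)$ with at most $M_i$ endpoints in each $[i,i+1]$.

The first operation is the chattering principle of control theory: it is enough to apply a force for a fixed fraction of the time.

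\begin{lemma}\label{thin}
Let $q\in\{3,4\}$. There is a partition $E_1,\dots,E_q$ of $[1,\infty)$ with the following property. In any family of constraints, each $T_\nu$ can be replaced by $T_\nu\cap(E_s\cup F)$, where $s$ and the admissible set $F$ may depend on $\nu$. The cost of $\nu$ is thereby multiplied by at most $q^2$.
\end{lemma}
\begin{proof}
Cut $I_i$ into $m_i$ equal intervals, and each of these into $q$ equal parts. Let $E_s$ be the union of all the $s$-th parts. Keep $d_\nu$ and use the force $u_\nu'=q1_{E_s}u_\nu$. Then $\int u_\nu'^2\leq q^2\int u_\nu^2$. For $t\in I_i$ add to $w(t)$ the vector
$$
\rho(t)=\sum_\nu\int_i^t(u_\nu-u_\nu')\,ds\ d_\nu ,
$$
the sum being over the replaced constraints of level $i$. The primitive of $1-q1_{E_s}$ is at most $1/m_i$ in absolute value on $I_i$. Integration by parts therefore gives $\|\rho(t)\|\leq2M_i^3/m_i$. On $[i,i+1]$ the function $r$ acquires only a jump at $i+1$, of at most this size. The integrals over $I_i$ of the functions $\langle d_\nu,w\rangle^2$ change by at most $M_i^C/m_i$ in total. It remains to take for $m_i$ a sufficiently large fixed power of $\lceil M_i\rceil$.
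\end{proof}

The second operation expresses one constraint as a conjunction of several. We introduce new coordinates, so short that they can jump almost for free.

\begin{lemma}\label{split}
Suppose that for each $\nu$ in a family of constraints, $T_\nu=T^1\cap\dots\cap T^q$ with $q\leq3$ admissible sets, which may depend on $\nu$. Then $\nu$ can be replaced by $q$ constraints of the same level, with active sets $T^1,\dots,T^q$ and total cost at most $q\cost(\nu)$.
\end{lemma}
\begin{proof}
For each such $\nu$, of level $i$, add new orthonormal vectors $\xi_2,\dots,\xi_q$ to $A_i$. With a small $\alpha_i>0$ put
$$
d^1=d_\nu-\alpha_i^{-1}(\xi_2+\dots+\xi_q),\qquad d^s=\alpha_i^{-1}\xi_s\quad(2\leq s\leq q).
$$
The new constraints are $(d^s,T^s,u_\nu)$. As $\sum d^s=d_\nu$, the total force does not change. Let $s(t)$ be the least $s$ with $t\notin T^s$, and $s(t)=1$ for $t\in T_\nu$. Whenever $s(t)\geq2$, add $\alpha_i\langle d_\nu,w(t)\rangle\xi_{s(t)}$ to $w(t)$. The new curve $w'$ satisfies
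$$
\langle d^s,w'(t)\rangle=\begin{cases}\langle d_\nu,w(t)\rangle&\text{if }s=s(t),\\0&\text{otherwise.}\end{cases}
$$
Since $t\in T^{s(t)}$ only if $t\in T_\nu$, the sum of the new costs is $\cost(\nu)+(q-1)\int u_\nu^2$. No other constraint involves the vectors $\xi_s$. The terms added for level $i$ vanish outside $[i-1,i+2)$, and their supremum and variation are at most $\alpha_iM_i^C$. Take for $\alpha_i^{-1}$ a sufficiently large fixed power of $M_i$.
\end{proof}

From now on the constraints are \emph{coloured}, so that constraints of the same colour have the same active set. The key observation is that three colours can do the work of four. One colour becomes the conjunction of all three new ones, used in turn. Each of the others becomes the conjunction of two new ones, used at the same time.

\begin{lemma}\label{merge}
Four colours can be replaced by three, whose active sets lie in the union of the four old ones. Each constraint concerned is replaced by at most three constraints of the same level, of total cost at most $C_0$ times its own, where $C_0$ is an absolute constant. This can be done simultaneously for any family of disjoint quadruples of colours.
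\end{lemma}
\begin{proof}
Let the active sets be $S_0,S_1,S_2,S_3$. By Lemma~\ref{thin}, with $q=4$ and $F=\emptyset$, we can make them pairwise disjoint. Below $\{j,l,m\}=\{1,2,3\}$, and $M$ is replaced by a fixed power of itself after each step.

The sets $R_j=S_0\cup S_l\cup S_m$ have intersection $S_0$. By Lemma~\ref{split} we replace each constraint of the first colour by three constraints, with active sets $R_1,R_2,R_3$. To these we apply Lemma~\ref{thin}, with $q=3$ and with $F$ the complement of $S_0$. Their active sets become
$$
R_j'=(S_0\cap E_j)\cup S_l\cup S_m .
$$
Now $S_j=R_l'\cap R_m'$. By Lemma~\ref{split} we replace each constraint of the colour belonging to $S_j$ by two constraints, with active sets $R_l'$ and $R_m'$. Only the three sets $R_j'$ remain. Each of the four steps can be carried out for all the quadruples at once.
\end{proof}

Every merger loses a constant factor. We merge the cheap constraints first, so that the expensive ones take part in only a few mergers.

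\begin{lemma}\label{three}
There is a scheme, bounded by $M_i=e^{C\sqrt i}$, with
$$
\|w(t)\|\to1,\qquad\sum_i\delta_i<\infty,\qquad\sum_\nu\cost(\nu)<\infty,
$$
which has three colours, with pairwise disjoint active sets $S_1,S_2,S_3$.
\end{lemma}
\begin{proof}
Start with the scheme of Lemma~\ref{digits}. Give every constraint its own colour, and list the colours of each level in the order provided there. We proceed in stages, each of which is one application of Lemma~\ref{merge}. On every level which still has $N\geq4$ colours, we merge the last $4\lceil N/8\rceil$ of them in quadruples, and we put the new colours at the end of the list. This leaves at least $3$ and at most $7N/8$ colours. The active sets of level $i$ stay in $I_i$.

Level $i$ is reduced to three colours in $O(\log\log(i+3))$ stages. After $R_i=O(\log\log(i+3))$ stages its neighbours are finished too, and the data belonging to $i$ no longer change. So the process defines a limit scheme. In it the data belonging to $i$ are bounded by $(i+1)^{C^{R_i+1}}\leq e^{C'\sqrt i}$.

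The $l$-th original constraint of a level is not touched as long as $N\geq2l+7$. Hence it and its descendants take part in $O(\log(l+1))$ mergers. The additive errors on level $i$, even after amplification by later mergers, total $O(R_iC_0^{R_i}i^{-3})=O(i^{-2})$. The final cost of level $i$ is therefore at most
$$
C\sum_{l\geq1}(l+1)^C2^{-l/2}a_i+O(i^{-2})=O(a_i).
$$
The curve has moved on $I_i$, and $\delta_i$ has grown, by $O(R_ii^{-3})$.

Let $S_1^i,S_2^i,S_3^i\subset I_i$ be the active sets of level $i$. Replace $S_c^i$ by the union of the sets $S_c^{i'}$ over all $i'$ of the same parity as $i$. This changes nothing in $[i-1,i+2)$, so the costs remain the same. The whole scheme can now be coloured with six colours. Three more applications of Lemma~\ref{merge} leave three colours, and Lemma~\ref{thin} makes their active sets disjoint.
\end{proof}

It remains to discretize. A constraint of colour $c$ will be enforced by alternating between the two subspaces other than $X_c$.

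\begin{theorem}\label{example}
Let $K=3$ and let the series (\ref{series}) be finite. Then there are an order with gaps at most $g$ which begins with $1,2,3$, a system in which $D\cap X_c^\perp$ is dense in $X_c^\perp$ for each $c$, and a tame sequence $x$ with $\err(x)<\infty$ and $\|x_j\|\to1$.
\end{theorem}
\begin{proof}
The numbers $g(2^{l-1})^{-1/2}$ are summable, so
$$
a_i=i^{-2}+10\sum_{l\geq1}2^{-|i-l|}g(2^{l-1})^{-1/2}
$$
satisfies (\ref{ai}). Take the scheme of Lemma~\ref{three}. Put $s_i=\lceil a_i^{-2}\rceil\leq i^4$ and $N_i=2^is_i$; note that $N_{i+1}/N_i$ is bounded above and below. We write $\theta_i$ for any quantity of size at most $2^{-i}e^{C\sqrt i}$.

\emph{The subspaces.} Add to $H$ new orthonormal vectors $\zeta_\nu$, one for each constraint. Let $D$ be the linear span of all $e_i$, $A_i$ and $\zeta_\nu$. For $\nu$ of level $i$ put $\tilde d_\nu=N_i^{-1/2}d_\nu$. Reading colours modulo $3$, define $X_c^\perp$ as the closed span of the vectors
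$$
f_\nu=\zeta_\nu\quad(\nu\text{ of colour }c-1),\qquad f_\nu=\zeta_\nu+\tilde d_\nu\quad(\nu\text{ of colour }c-2).
$$
These lie in $D$. For $x\in D$ the point $x-\sum\langle x,f_\nu\rangle\zeta_\nu$ belongs to $X_c$, whence
\begin{equation}\label{distance}
\dist(x,X_c)^2\leq\sum\langle x,f_\nu\rangle^2 .
\end{equation}

\emph{The order and the sequence.} Cut $I_i$ into $2^i$ equal intervals. To each of them, $Q=[t,t')$, we assign a \emph{round}: a finite string of indices, during which the sequence $x$ moves from $w(t)$ to $w(t')$. The rounds follow one another in the natural way.

Suppose $Q\subset S_c$. The round consists of the index $c+1$, then $s_i$ repetitions of the pair $c+2,\,c+1$, and finally $c$. For $\nu$ of level $i$ put $\beta_\nu=N_i^{1/2}s_i^{-1}\int_Qu_\nu$; this is zero unless $\nu$ has colour $c$. Let
\begin{gather*}
y=\sum_{\nu\text{ of colour }c+2}\langle\tilde d_\nu,w(t)\rangle(\zeta_\nu+\tilde d_\nu)\in X_{c+1}^\perp,\\
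f=\sum\beta_\nu\zeta_\nu\in X_{c+1}^\perp,\qquad f'=\sum\beta_\nu(\zeta_\nu+\tilde d_\nu)\in X_{c+2}^\perp .
\end{gather*}
In the first step subtract $y$. In each of the $s_i$ pairs of steps, first subtract $f'$ and then add $f$. In the last of these steps also add $y$ back. So far every move was perpendicular to the current subspace, and we have arrived at $w(t)-\int_Q\sum u_\nu d_\nu$. In the final step move to $w(t')$. This move equals $r(t')-r(t)$.

If $Q$ lies in none of the sets $S_c$, the round is $1,2,3$. We stay at $w(t)$ for two steps and then move to $w(t')$. This move equals $r(t')-r(t)$ as well, unless $Q$ contains an endpoint of some $S_c$. There are at most $3M_i$ such exceptional rounds in $I_i$, and in each the discrepancy is $\theta_i$.

\emph{The error.} By the above, the first sum in $\err(x)$ is at most $\sum(\delta_i+\theta_i)<\infty$.

To estimate the distances, note that throughout a round the $H$-component of $x_j$ differs from $w(t)$ by $\theta_i$. Replace it by $w(t)$, at the price of $\theta_i$ in each distance, and use (\ref{distance}). Consider the $2s_i$ middle steps of a round with $Q\subset S_c$. The vector $y$ cancels the terms of colour $c+2$, and the terms of colour $c+1$ vanish. So the squared distance at the start of such a step is at most
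$$
2\sum_\nu\beta_\nu^2+2\sum_{\nu\text{ of colour }c}\langle\tilde d_\nu,w(t)\rangle^2 .
$$
In each of the remaining steps, at most three per round, it is at most $\sum_\nu\langle\tilde d_\nu,w(t)\rangle^2$. Only the levels $i-1,i,i+1$ contribute. We have $s_i\beta_\nu^2\leq\int_Qu_\nu^2$, $s_i/N_i=|Q|$ and $1/N_i\leq a_i^2|Q|$. Thus the squared distances of one round add up to at most
$$
C\sum_\nu\int_Qu_\nu^2+C|Q|\sum_{\nu:\,Q\subset T_\nu}\langle d_\nu,w(t)\rangle^2+Ca_i^2|Q|\sum_\nu\langle d_\nu,w(t)\rangle^2+\theta_i^2 .
$$
Sum over the rounds in $I_i$. The Riemann sums differ from the corresponding integrals by $\theta_i$, since the variations are at most $e^{C\sqrt i}$. The result is at most $C$ times the total cost of the levels $i-1,i,i+1$, plus $\theta_i$. Hence $\err(x)<\infty$.

Within a round $\|x_j-w(t)\|\leq2^{-i/2}e^{C\sqrt i}$, so $\|x_j\|\to1$. Each vector of $D$ is orthogonal to all but finitely many $x_j$, so $x$ is tame.

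\emph{The gaps.} Every round contains all three indices. Let $n$ be a place in a round from $I_i$, with $i$ large. Then $n\geq2^{i-1}$, and a complete round occurs among the next
$$
4\max(s_i,s_{i+1})+4\leq100a_i^{-2}\leq g(2^{i-1})\leq g(n)
$$
terms. So the gap condition holds for all large $n$. Since $g$ is nondecreasing and tends to infinity, it holds for all $n$ once we put a sufficiently long string $1,2,3,1,2,3,\dots$ in front of the order. We let $x$ be constant along this string.
\end{proof}

\section{One order serves all points}\label{all}

Fix the order $k$ of Theorem~\ref{example}. We will test the orbits by approximate orbits, using (\ref{test}). First we produce an approximate orbit which starts almost at the origin, and whose moves in the steps with a certain index are seen by a certain vector $p$ essentially only once. It is obtained by the tensor power trick.

\begin{lemma}\label{probe}
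There is $m\geq1$ with the following property, where $c=k_m$. For every $\eta>0$ there are a system, a unit vector $p\in D\cap X_c^\perp$ and a tame sequence $v$ such that $\langle v_m-v_{m-1},p\rangle=1$ and
$$
\|v_0\|+\err(v)+\sum_{j\neq m,\ k_j=c}|\langle v_j-v_{j-1},p\rangle|<\eta .
$$
\end{lemma}
\begin{proof}
Take the system and the sequence $x$ of Theorem~\ref{example}. Let $\eps_n$ be $\err(x)$ with both sums restricted to $j>n$; then $\eps_n\downarrow0$. Put
$$
x_j^n=X_{k_{j+1}}\cdots X_{k_n}x_n\quad(j<n),\qquad x_j^n=x_j\quad(j\geq n).
$$
The sequence $x^n$ is tame and $\err(x^n)=\eps_n$. Lemma~\ref{pair}, applied to orbits starting at time $j$, gives $\|x_j^n-x_j\|\leq\eps_j$. It follows that $\sup_j\|x_j^{n'}-x_j^n\|\leq\eps_n$ for $n'\geq n$. So $x^n$ converges uniformly to a weakly null sequence $\phi$ with $\|\phi_j\|\to1$ and
$$
\phi_{j-1}=X_{k_j}\phi_j .
$$

In particular, $\phi_l\neq\phi_{l-1}$ for some $l$. Let $c=k_l$, and choose a unit vector $q\in D\cap X_c^\perp$ with $\langle q,\phi_l\rangle\neq0$. Let $J$ be the set of those $j$ for which $k_j=c$ and $\langle q,\phi_j\rangle\neq0$. For $j\in J$ we have $\|\phi_j\|>\|\phi_{j-1}\|$. Hence the norms $\|\phi_j\|$, $j\in J$, are distinct and exceed $\|\phi_0\|$. By Baire's theorem there is a unit vector $p_0$ with $|\langle p_0,\phi_l\rangle|>\|\phi_0\|$ for which the numbers $|\langle p_0,\phi_j\rangle|$, $j\in J$, are distinct. As $\phi$ is weakly null, they have a strict maximum at some $m\in J$.

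Whenever $y_{j-1}=X_{k_j}y_j$ for $j\leq n$, we have
$$
\sum_{j\leq n,\ k_j=c}\langle q,y_j\rangle^2\leq\sum_{j\leq n}\|y_j-y_{j-1}\|^2\leq\|y_n\|^2 .
$$
Apply this to $\phi$ and to $x^n-\phi$, and use the tameness of $x$ for $j>n$. We find that $(\langle q,x_j^n\rangle)_{k_j=c}$ converges in $\ell_2$ to $(\langle q,\phi_j\rangle)_{k_j=c}$. Also $\sum_{k_j=c}\langle q,x_{j-1}^n\rangle^2\leq\eps_n^2$. Put $\lambda_j=\langle q,\phi_j\rangle^2\langle p_0,\phi_j\rangle^r$. By dominated convergence we can fix $r$ so large that
\begin{equation}\label{dominant}
\|\phi_0\|^{r+2}+\sum_{j\neq m,\ k_j=c}|\lambda_j|<\eta|\lambda_m| .
\end{equation}

Pass to the $(r+2)$-fold tensor powers of the Hilbert space and of the three projections. As the dense subspace take the span of the elementary tensors whose first factor is in $D$. Put $p=q\otimes q\otimes p_0^{\otimes r}$ and $v_j^n=(x_j^n)^{\otimes(r+2)}$. Then $v^n$ is tame. The map $y\mapsto y^{\otimes(r+2)}$ is Lipschitz on bounded sets and intertwines the projections with their tensor powers, so $\err(v^n)\to0$ as $n\to\infty$. Further, $\|v_0^n\|\to\|\phi_0\|^{r+2}$, and $(\langle v_j^n-v_{j-1}^n,p\rangle)_{k_j=c}$ converges in $\ell_1$ to $(\lambda_j)_{k_j=c}$. By (\ref{dominant}), a multiple of $v^n$ with $n$ large is as required.
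\end{proof}

Next we attach such a sequence to an arbitrary system, disturbing the system only slightly. Let $b\in D$ be a unit vector and $0<\eps<1$. An \emph{$\eps$-extension along $b$} is obtained as follows. Take the orthogonal direct sum with a second system, and choose a unit vector $p$ in the dense subspace of the latter. Let $U$ be the rotation of the plane $b\vee p$ with $Ub=b\cos\eps+p\sin\eps$, extended by the identity. Then replace one subspace $X_c$ of the direct sum by $U(X_c)$. We mark the new projections by a tilde; thus $\tilde X_c=UX_cU^*$.

The projections of the direct sum change by at most $2\eps$ in norm. A tame sequence $w$ of the first system remains tame. Since $\|U^*w_j-w_j\|\leq\eps|\langle b,w_j\rangle|$, the value of $\err(w)$ grows by at most
\begin{equation}\label{growth}
3\eps\sum_j|\langle b,w_j\rangle| .
\end{equation}
These bounds do not depend on the second system.

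\begin{lemma}\label{tasks}
Let a system, a unit vector $b\in D$, a number $\eta>0$ and indices $c\neq c'$ be given. For every sufficiently small $\eps$, any one of the following can be achieved by an $\eps$-extension along $b$.
\begin{enumerate}
\item[(A)] There is a tame $w$ with $\err(w)+\|w_0-\tilde X_{k_1}\cdots\tilde X_{k_m}b\|<\eta$.
\item[(B)] There is $y$ with $\|\tilde X_c\tilde X_{c'}y-\tilde X_cb\|<\eta$.
\item[(C)] There are $y,y'$ with $\|\tilde X_cy+\tilde X_{c'}y'-b\|<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose we rotate $X_c$ and $p\perp X_c$. For $y$ in the second system, $U^*y=y+\langle y,p\rangle((\cos\eps-1)p+b\sin\eps)$, and $U$ fixes $X_cy$. Therefore
\begin{equation}\label{leak}
\tilde X_cy=X_cy+\sin\eps\,\langle y,p\rangle UX_cb .
\end{equation}
Note also that $\|UX_cb-\tilde X_cb\|\leq\eps$.

For (A) let $c=k_m$, and take the second system, $p$ and $v$ from Lemma~\ref{probe}, with $\eps^2$ in place of $\eta$. Put
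$$
y_j=0\ \ (j\geq m),\qquad y_{m-1}=\sin\eps\,UX_cb,\qquad y_{j-1}=\tilde X_{k_j}y_j\ \ (j<m).
$$
We estimate $\err(v+y)$ in the extension. By (\ref{leak}), the rotation adds $y_{m-1}$ to $X_c(v_m-v_{m-1})$, and this is cancelled by $\tilde X_c(y_m-y_{m-1})=-y_{m-1}$. In the other steps with $k_j=c$ it adds a vector of norm at most $|\langle v_j-v_{j-1},p\rangle|$. The sequence $y$ contributes nothing else to the error. Finally, (\ref{leak}) and $|\langle v_{j-1},p\rangle|\leq\dist(v_{j-1},X_c)$ show that the distances at most double. Hence $\err(v+y)\leq2\eps^2$. For $w=(v+y)/\sin\eps$ the left-hand side of (A) is $O(\eps)$.

For (B) and (C) the second system is the line $\vee p$, and we rotate $X_c$. For (B) we let $p\perp X_c$ and $p\in X_{c'}$; by (\ref{leak}), $y=p/\sin\eps$ works. For (C) we let $p\in X_c\cap X_{c'}$. Then $Up=p\cos\eps-b\sin\eps\in\tilde X_c$ and $p\in\tilde X_{c'}$, so $b\in\tilde X_c+\tilde X_{c'}$.
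\end{proof}

Performing all these extensions one after another gives the main result.

\begin{theorem}\label{main}
Let $g:\NN\to\{3,4,\dots\}$ be nondecreasing.
\begin{enumerate}
\item[(i)] If $\sum1/(n\sqrt{g(n)})=\infty$, then for any three closed subspaces of a Hilbert space and any order with gaps at most $g$, every orbit converges in norm.
\item[(ii)] If $\sum1/(n\sqrt{g(n)})<\infty$, then there are orders $k$ and $k'$ in $\{1,2,3\}$, both with gaps at most $g$, with the following property. Every infinite dimensional Hilbert space contains closed subspaces $X_1,X_2,X_3$ such that the $k$-orbit of $z_0$ diverges in norm whenever $X_{k_1}z_0\neq0$, and the $k'$-orbit of every other $z_0\neq0$ diverges in norm.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is contained in Theorem~\ref{conv}. For (ii) let $k$ be the order fixed above, and let $k'=(3,k_1,k_2,\dots)$. As $k$ begins with $1,2,3$ and $g$ is nondecreasing, $k'$ has gaps at most $g$ too.

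Start with any one dimensional system and extend it infinitely many times by Lemma~\ref{tasks}. In each system that appears, fix a countable set of unit vectors of its subspace $D$ which is dense in the unit sphere. By the usual diagonal enumeration, we arrange that each of the tasks (A), (B), (C) is carried out at some stage, for every such vector $b$, every rational $\eta>0$ and all $c\neq c'$.

Each completed task provides a witness, namely $w$, $y$ or $(y,y')$, for a strict inequality. At the $n$-th stage choose the angle $\eps\leq2^{-n}$ so small that the left-hand side of every earlier inequality grows by less than $2^{-n}$ times the margin by which it originally held. This is possible by (\ref{growth}) and the remarks preceding it.

Let $H$ be the completion of the union of the spaces. It is separable and infinite dimensional. The projections, extended by zero, converge strongly to orthogonal projections $X_1,X_2,X_3$ on $H$. All the inequalities hold for these limits; for (A) we use Fatou's lemma. The witnesses $w$ remain weakly null in $H$.

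By (B), the range of $X_cX_{c'}$ is dense in $X_c$, and by (C), $X_c+X_{c'}$ is dense in $H$. That is,
\begin{equation}\label{generic}
X_c\cap X_{c'}^\perp=X_c^\perp\cap X_{c'}^\perp=\{0\}\qquad(c\neq c').
\end{equation}
Suppose the $k$-orbit of $z_0$ converges. Then (A) and (\ref{test}) give
$$
|\langle z_m,b\rangle|=|\langle z_0,X_{k_1}\cdots X_{k_m}b\rangle|\leq\eta\|z_0\|
$$
for all rational $\eta>0$ and a dense set of unit vectors $b$. So $z_m=0$. By (\ref{generic}), each of the three projections is injective on each of the three subspaces. Hence $X_{k_1}z_0=z_1=0$, which proves the claim about $k$.

If $z_0\neq0$ and $X_1z_0=0$, then (\ref{generic}) gives first $X_3z_0\neq0$ and then $X_1X_3z_0\neq0$. So the $k$-orbit of $X_3z_0$ diverges, and with it the $k'$-orbit of $z_0$.

An arbitrary infinite dimensional Hilbert space is an orthogonal sum of copies of $H$. Take the sums of the corresponding subspaces. Relation (\ref{generic}) is preserved, and an orbit diverges as soon as one of its components does. Thus both claims carry over.
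\end{proof}

Finally, let $g\geq7$ and let the series (\ref{series}) be finite. Apply Theorem~\ref{main} to $\lfloor(g-1)/2\rfloor$, put $X_4=X_1$, and insert the index $4$ after every $1$. The new orders have gaps at most $g$ and the same divergent orbits, up to repetitions. Together with Theorem~\ref{conv}, this shows that (\ref{series}) is the exact criterion for four subspaces as well.

\end{document}
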